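# One-Step Electroweak Phase Transitions in Models with Charged Singlets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the standard model (SM) extended by singlet scalars of multiplicity $N$ and charge $Q$. A numerical scan of this model found gravitational waves (GWs) from symmetric-to-broken (type-I) and broken-to-broken (type-II) transitions, and inferred $N\le6$ from the Higgs diphoton rate. We prove that the resummed one-loop potential has no type-II transition at $T\ge35$ GeV, for any number of unmixed scalars with non-negative portal couplings and positive squared masses. For the scanned multiplicities the threshold drops to 1.5 GeV. With arbitrary signs and mixing, a type-II transition needs $\phi/T>2.5$, and this constant cannot be raised to 3. We also prove that for $Q=1,2$ and $78\le NQ^2\le260$, a strongly first-order transition coexists with the SM diphoton width. This branch is disfavoured by the $Z\gamma$ rate instead.

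## I. Introduction

Electroweak baryogenesis explains the matter excess of the Universe only if the electroweak phase transition (EWPT) is strongly first order [1]. The SM has a crossover [2], but loops of new scalars can build the required barrier [3]. They also shift the triple Higgs coupling [4], and the transition emits GWs that LISA or DECIGO could observe [5].

Ahriche, Hashino, Kanemura and Nasri [6] scanned a model of degenerate charged singlets with $N=2,6,12,24$. Besides the usual type-I transition, they reported a detectable type-II transition between two minima with $\phi\ne0$. They also concluded that type-I signals and diphoton data require $N\le6$.

Later studies mapped the strongly first-order region for more general multiplets [7–9]. Ref. [7] argued from an example that scalars alone cannot reverse the diphoton amplitude without making the symmetric phase too stable. Multi-step histories have been found with new fermions [10] and in the inert doublet model, where each reported pattern passes through a phase with an inert vacuum expectation value [11]. We know of no earlier result that limits the number of broken minima for an arbitrary scalar spectrum.

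In this letter we treat both conclusions of Ref. [6] analytically. We count phases through the sign of a high derivative of the free energy, in the spirit of the Griffiths–Hurst–Sherman inequality. One step is a finite-difference form of Glaeser's inequality [12]. All theoretical numbers are evaluations of the closed expressions given below.

Section II presents the model, and section III restricts the pattern of the EWPT. Section IV gives the consequences for GWs and Higgs decays. Section V treats large multiplicities, and section VI concludes.

## II. The Model: SM with N Singlet Components

The field $S$ has $N$ real components, that is, $N/2$ complex fields of charge $Q$. Its potential is

$$V\supset\mu_S^2|S|^2+\frac{\lambda_S}{6}|S|^4+\omega|H|^2|S|^2 .\tag{1}$$

We define $d=\omega v^2/2$, $m_S^2=\mu_S^2+d$, $f=d/m_S^2$ and $u=\phi^2/v^2$. The inputs are $(v,m_h,m_t,m_W,m_Z)=(246.22,\,125.09,\,172.5,\,80.38,\,91.19)$ GeV.

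As in Ref. [6], thermal masses are inserted in the whole one-loop potential [13]. With on-shell subtractions,

$$V(u,T)=\frac{m_h^2v^2}{8}(u-1)^2-12\,U_F(m_t^2u;m_t)+\sum_i{\rm Tr}\,U_B(M_i^2(u);m_i),\tag{2}$$

$$U_{B,F}(y;m)=\frac{y^2\left(\ln\frac{y}{m^2}-\frac32\right)+2m^2y}{64\pi^2}+\frac{T}{2\pi^2}\int_0^\infty\! dp\,p^2\ln\left(1\mp e^{-\sqrt{p^2+y}/T}\right).\tag{3}$$

Each bosonic block has a Hermitian mass matrix $M_i^2(u)=M_i^2(0)+uW_i$, which includes its thermal mass, and $m_i$ is its physical mass. The blocks are:

- the four transverse $W$ and two transverse $Z$ modes;
- the two longitudinal $W$ modes, with $\Pi_W=\frac{11}{6}g_2^2T^2$;
- the neutral longitudinal $2\times2$ block, with $m_i=m_Z$, $W_i$ of rank one, and hypercharge thermal mass $\frac16(11+NQ^2)g_1^2T^2$, where $g_1^2=0.1224$;
- the singlets, with $M_S^2=\mu_S^2+\Pi_S+du$, where $\Pi_S=(\omega/6+g_1^2Q^2/4)T^2$ for $\lambda_S=0$.

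Further scalars can be added as further blocks. If they mix, their counterterms change by a quadratic polynomial in $u$.

We neglect the light fermions. We also omit the Higgs and Goldstone loops, which are complex on part of any barrier. Ref. [6] uses an $\overline{\rm MS}$ form of the loops, which differs from (3) by a term $\propto T^2\phi^2$ of two-loop order once $v$ and $m_h$ are fixed.

With $\ell(\sigma)=\sigma\ln\sigma-\sigma+1\ge0$, Eq. (3) gives

$$U'_{B,F}(y)=\frac{m^2\ell(y/m^2)}{32\pi^2}\pm I_{B,F}(y),\qquad I_{B,F}=\frac1{4\pi^2}\int_0^\infty\frac{p^2\,dp}{E\,(e^{E/T}\mp1)},\tag{4}$$

where $E^2=p^2+y$. Both $I_B$ and $I_F$ are positive, decreasing and convex. They obey $I_B(0)=2I_F(0)=T^2/24$ and $\int_0^\infty I_B\,dy=\pi^2T^4/90$. The higher derivatives are sums over the bosonic or fermionic Matsubara frequencies $\nu_n$:

$$U'''=\frac{T s_3}{32\pi},\qquad U''''=-\frac{3T s_5}{64\pi},\qquad s_k=\sum_{n\in\mathbb Z}(\nu_n^2+y)^{-k/2}.\tag{5}$$

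We split the slope of the potential as

$$F(u)\equiv\frac{\partial_uV}{\mathcal V}=g(u)-a(u),\qquad \mathcal V=\frac{3m_t^4}{8\pi^2},\tag{6}$$

where $g$ collects all bosonic loops. The tree-level and top terms give

$$a(u)=\rho(1-u)+\ell(u)-\theta(u),\qquad\rho=\frac{2\pi^2m_h^2v^2}{3m_t^4}=7.049,\qquad\theta=\frac{32\pi^2I_F(m_t^2u)}{m_t^2}.\tag{7}$$

Eqs. (4) and (5) imply $0<a''\le1/u$ and $a'''<0$. Also $a<0$ on $1\le u\le e^\rho$, since it is convex and negative at both ends. We work at $\phi<8$ TeV, where $u<e^\rho$.

Set $\tau=T^2/m_t^2$. The standard expansion [14] gives the second-order Taylor polynomial of $a$ at the origin:

$$q(u)=\rho+1-\frac{2\pi^2}{3}\tau+\left[\ln(\pi^2e^{-2\gamma_E}\tau)-\rho\right]u+\frac{7\zeta(3)}{8\pi^2\tau}u^2 .\tag{8}$$

Its coefficients are exact at every $T>0$.

Two properties of $g$ are central. Let $R=(\nu_n^2+p^2+M^2)^{-1}$. For a block with $M^2>0$,

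$$\partial_u^4\,{\rm Tr}\,U_B=-3T\sum_n\int\!\frac{d^3p}{(2\pi)^3}\,{\rm Tr}\,(R^{1/2}WR^{1/2})^4\le0 .$$

In addition, $\partial_u{\rm Tr}\,U_B={\rm Tr}\,[W\,U_B'(M^2)]$ with $U_B'\ge0$. Hence

$$g'''\le0\ \text{ for any }W_i,\qquad\qquad g\ge0\ \text{ if all }W_i\ge0 .\tag{9}$$

We also need rough bounds on the gauge part $g_V$. Let $G_V=(6m_W^4+3m_Z^4)/12m_t^4=0.0431$. For $u\le1$ and $NQ^2\le260$, the gauge eigenvalues of $M_i^2/m_i^2$ are below $e$ at $T\le35$ GeV and below 16 at $T\le150$ GeV. We use $\ell\le1$ on $[0,e]$, $I_B\le T^2/24$, and $\partial_u^2{\rm Tr}\,U_B\le{\rm Tr}\,W^2\,\max U_B''$. These give

$$g_V\le G_V+2.35\,\tau,\quad g_V'\le G_V\quad(T\le35\ {\rm GeV});\qquad g_V'\le0.12\quad(T\le150\ {\rm GeV}).\tag{10}$$

## III. Electroweak Phase Transition Pattern

**Theorem 1.** *Suppose that at some $T>0$ the potential (2) has two local minima $0<\phi_1<\phi_2<8$ TeV, and that every $M_i^2$ is positive on $[\phi_1,\phi_2]$.*

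*(a) For any bosonic spectrum, with any signs and mixing, $\phi_2>2.5\,T$.*

*(b) If the extra scalars are unmixed and have $W_i\ge0$, then $T<35$ GeV.*

*If the singlets (1) are the only new fields, then also:*

*(c) $\omega>0$.*

*(d) $T<1.5$ GeV, provided $N\le200$, $NQ^2\le260$, $m_S\ge m_h/2$ and $0\le\Pi_S\le2T^2$.*

Parts (a) and (c) do not depend on the subtraction scheme. Parts (a) and (b) still hold if terms of the form (3) with positive squared masses are added for the Higgs and Goldstone bosons.

Let $u_1<u_2<u_3$ denote the inner minimum, the top of the barrier and the outer minimum. Then $F$ vanishes at all three points, and $F'(u_1)\ge0\ge F'(u_2)$, $F'(u_3)\ge0$. The mean value theorem gives points $r<r'$ in $(u_1,u_3)$ with

$$F''(r)\le0\le F''(r').\tag{11}$$

**Proof of (a).** By (9), we bound $F'''$ from above by keeping only the top quark and the $n=0$ transverse gauge modes. With $\xi=m_t\phi/(vT)$,

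$$\mathcal V F'''\le-\frac{3T}{64\pi u^{5/2}}\left[4m_W^3+2m_Z^3-24m_t^3\,\Sigma(\xi)\right],\qquad\Sigma=\sum_{k=1,3,\dots}\left(1+\frac{k^2\pi^2}{\xi^2}\right)^{-5/2}.\tag{12}$$

The sum increases with $\xi$, and at $\phi=2.5\,T$ it is below $0.0277$. Since $(4m_W^3+2m_Z^3)/24m_t^3=0.0292$, we have $F'''<0$ for all $\phi\le2.5\,T$. This contradicts (11) unless $\phi_2>2.5\,T$. ∎

**Proof of (b).** At a stationary point $a=g\ge0$, so $u_3<1$. Let $p$ be the quadratic that agrees with $g$, and hence with $a$, at $u_1,u_2,u_3$. The masses stay positive for $u\ge u_1$. Since $g'''\le0$, the interpolation remainder gives $g(u)\le p(u)$ for $u\ge u_3$.

Now choose any $u_0\in[0,u_1]$. Let $q_{u_0}$ be the second-order Taylor polynomial of $a$ at $u_0$, and set $w=a-q_{u_0}$. Since $a'''<0$, the functions $w,w',w''$ are non-positive beyond $u_0$. Newton's divided-difference formula gives, for $u\ge u_3$,

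$$p(u)-q_{u_0}(u)=w(u_1)+w[u_1,u_2](u-u_1)+w[u_1,u_2,u_3](u-u_1)(u-u_2)\le0 .$$

Two broken minima therefore require

$$q_{u_0}(7/4)\ge g(7/4)\ge0 .\tag{13}$$

The new scalars have dropped out of this condition. Take $u_0=0$. At $T=35$ GeV, where $\tau=0.04117$, Eq. (8) gives

$$q(7/4)=7.778-15.932+7.928<0 .$$

Moreover, $\partial_\tau q(u)=-6.580+u/\tau-0.1066\,(u/\tau)^2\le-4.2$. So (13) fails at every $T\ge35$ GeV. ∎

**Proof of (c).** Let $\omega\le0$. The singlets contribute $Nd^3U_B'''/\mathcal V\le0$ to $F''$.

Removing the gauge thermal masses increases $g_V''$. For the neutral block this holds because $W$ has rank one, so ${\rm Tr}(RW)^3=({\rm Tr}\,RW)^3$. Using $Ts_3\le Ty^{-3/2}+1/(\pi y)$, we find for $\phi\ge2.5\,T$

$$u\,g_V''\le G_V+\frac{\pi Tv}{\phi}\,\frac{6m_W^3+3m_Z^3}{12m_t^4}<0.21 .$$

In the same range $\xi\ge1.75$, and

$$u\,a''=2\pi\xi^2\sum_{k=1,3,\dots}(k^2\pi^2+\xi^2)^{-3/2}>0.41 .$$

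For $\xi\le10$ the first term suffices. For $\xi\ge10$, comparison with an integral gives $ua''\ge1-\pi/\sqrt{\pi^2+\xi^2}\ge0.7$.

Thus $F''$ is strictly decreasing up to $\phi=2.5\,T$, by (12), and negative afterwards. This contradicts (11). ∎

**Proof of (d).** By (b) and (c), it remains to exclude $\omega>0$ with $1.5\le T/{\rm GeV}\le35$. Here $\theta(0)\le0.271$.

First we locate $u_1$. Convexity of $\theta$ gives $|\theta'(1/4)|\le4\theta(0)$. Hence $a(1/4)\le5.691$, $a'(1/4)\le-7.35$ and $a''(1/4)\le4$, so $q_{1/4}(7/4)<-0.8$. By (13), $u_1<1/4$.

Define $\mathcal E[k]=k+\frac12(1-u)k'$. At $u_1$ we have $g=a$ and $g'\ge a'$, so $\mathcal E[g]\ge\mathcal E[a]$. We show that the opposite holds for $u\le1/4$, by bounding the three parts of $g$.

*Gauge bosons.* Eq. (10) gives $\mathcal E[g_V]\le0.065+2.35\,\tau$.

*Singlet thermal part.* The function $P=Nd\,I_B(M_S^2)/\mathcal V$ is positive, decreasing and convex. Its integral over $[u,\infty)$ is at most $P_0=4\pi^4N\tau^2/135$. The triangle under its tangent gives $P^2\le2P_0|P'|$. Therefore $\mathcal E[P]\le P_0/(1-u)\le770\,\tau^2$.

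*Singlet vacuum part.* Let $\sigma=M_S^2/m_S^2$, so that $(1-u)f=1-\sigma+\Pi_S/m_S^2$. The contribution to $\mathcal E[g]$ is

$$\frac{Nd\,m_S^2}{12m_t^4}\left[\ell(\sigma)+\tfrac12(1-u)f\ln\sigma\right].$$

For $\sigma\le1$ the bracket is at most $1-\sigma+\frac12(1+\sigma)\ln\sigma\le0$. For $\sigma>1$ we have $d<4\Pi_S/3$, and the bracket is at most $\Pi_S^2/2m_S^4$. The contribution is then below $N\Pi_S^3/(18m_t^4m_S^2)<0.05$.

Adding the three parts,

$$\mathcal E[g]\le0.12+2.35\,\tau+770\,\tau^2<1.53 .\tag{14}$$

The function $\mathcal E[a]$ is concave in $u$, because $\mathcal E[a]''=\frac12(1-u)a'''$. It is therefore enough to check $u=1/4$ and $u=0$. At $u=1/4$ it exceeds $2.25$. At $u=0$ it equals $4.525-6.580\,\tau+\frac12\ln(3.111\,\tau)$. This last expression minus the polynomial in (14) is concave in $\tau$, and exceeds $0.2$ at both $T=1.5$ and $35$ GeV. Hence $\mathcal E[a]>\mathcal E[g]$ at $u_1$, a contradiction. ∎

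### Summing the singlet self-coupling

At large $N$, all orders in $\bar\lambda=\lambda_S/3>0$ are summed by a gap equation [14,15]:

$$V_S=NU_B(M^2)-\frac{(M^2-y)^2}{2\bar\lambda},\qquad M^2=y+\bar\lambda NU_B'(M^2).\tag{15}$$

Here $y=\mu_S^2+\Pi_S+du$, and $\Pi_S$ contains only Higgs and gauge loops. The Landau pole is at $\Lambda=m_S\exp(16\pi^2/N\bar\lambda)$.

Parts (a)–(c) also hold for (15), provided $\Lambda\ge110\sqrt{M^2+4\pi^2T^2}$ over the field range used in their proofs. To see this, set $D=1-\bar\lambda NU_B''$ and differentiate:

$$\partial_yV_S=NU_B',\qquad\partial_y^3V_S=\frac{NU_B'''}{D^3},\qquad\partial_y^4V_S=\frac{N\left(DU_B''''+3\bar\lambda NU_B'''^{\,2}\right)}{D^5}.$$

The proofs use only the signs of these three derivatives. By (5), the signs are unchanged if $L\equiv32\pi^2D/(N\bar\lambda)\ge\nu s_3^2/s_5$, where $\nu=2\pi T$.

Let $\Omega=\sqrt{M^2+\nu^2}$ and $t=\nu/\Omega$. Bounding the non-zero modes by an integral gives

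$$L=\lim_{K\to\infty}\Big[\nu\!\sum_{|n|\le K}\!(\nu_n^2+M^2)^{-1/2}-2\ln\frac{2K\nu}{\Lambda}\Big]\ge\frac\nu M+2\ln\frac{\Lambda}{2\Omega}.$$

Let $\hat s_k$ be $s_k$ without its zero mode. Keeping $n=\pm1$ and bounding the rest by an integral gives $\hat s_3\le(2+t)/(\nu\Omega^2)$. Using $(j+1)^2\nu^2+M^2\le(j\nu+\Omega)^2$ and convexity gives $\hat s_5\ge(1+2t)/(2\nu\Omega^4)$. By the Cauchy–Schwarz inequality,

$$\frac{\nu s_3^2}{s_5}\le\frac\nu M+\frac{\nu\hat s_3^2}{\hat s_5}\le\frac\nu M+8 .$$

Since $2e^4<110$, the claim follows.

### The thresholds are needed

*Part (a) is close to optimal.* Take $T=60$ GeV and $\phi=2.9\,T$, so that $\Sigma>0.047$. All gauge modes together give less than $0.044$ in the normalization of (12), even without thermal masses. The SM therefore has $F'''>0$ at this point.

Let $x=1-u-T^2/3v^2$. Neutral singlets can add $c_0+c_1x+c_2x^2$ to $F$, with arbitrarily small error in the first three derivatives, through three limits:

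- $d\to0$ at fixed $Nd$ gives $c_0$ of either sign;
- two equal multiplets with couplings $\pm d\to0$, at fixed $Nd^2$, give any $c_1>0$;
- $m_S\to\infty$ at fixed $d$ and $N/m_S^2$ gives $c_2$ of either sign.

Cancelling $F$, $F'$ and $F''$ at the chosen point requires $c_1=F'+xF''$. This is positive. Indeed $x<\frac12$ and $F''\ge-1/u>-2.1$, while convexity of $\theta$ and $g_V$ gives $F'\ge\rho-\ln u-[\theta(0)+g_V(0)]/u>5$.

A slightly larger $c_1$, with $c_0$ readjusted, splits the triple zero into two minima and a barrier. Hence 2.5 cannot be replaced by 3.

*Parts (b) and (d) need a temperature threshold.* Set $T=0$ and fix $0<f<1$. By (7), $F'\to+\infty$ as $u\to0$. If $m_S$ is tuned so that $F(0)=0$, then $F>0$ at small $u$ and $F<0$ just below $u=1$. Lowering $m_S$ slightly makes $F(0)<0$. This creates a second broken minimum, which persists at small $T$.

## IV. Gravitational Waves and Higgs Decays

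Bubble nucleation needs two coexisting minima. For $\omega>0$ and $\mu_S^2\ge0$, all masses in (2) are positive at $\phi>0$. One of the two minima is then the origin whenever $T\ge35$ GeV, for every $N$.

For the multiplicities, masses and couplings of Ref. [6], the same holds down to 1.5 GeV. In this range there is no type-II GW source. Nor can a sequence $0\to\phi_1\to\phi_2$ produce a doubly peaked spectrum.

At these temperatures, a type-II transition is possible only if $M_S^2\le0$ at one of the two minima. There the singlets condense, and electromagnetism is broken if $Q\ne0$. For $\omega<0$ this would include the final phase. For $\omega>0$ it requires $\mu_S^2<0$, that is, $f>1$.

Negative squared masses, of the singlets or in the Higgs and Goldstone loops, are thus the likely origin of the type-II region of Ref. [6]. We have not reproduced that scan.

The case $f>1$ is constrained by data. For $m_S\ge m_h/2$, the one-loop diphoton coupling is [8,9]

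$$\kappa_\gamma=1-\frac{NQ^2f\,\mathcal A}{38.95},\qquad\mathcal A=\frac{3\left(\arcsin^2\!\sqrt z-z\right)}{z^2}\ge1,\qquad z=\frac{m_h^2}{4m_S^2}.\tag{16}$$

With standard loop functions, this shift is half of that written in Ref. [6], because the loop contains $N/2$ complex fields.

Heavy singlets generate only an $hB_{\mu\nu}B^{\mu\nu}$ coupling to neutral gauge bosons. The SM $\gamma\gamma$ and $Z\gamma$ amplitudes have magnitudes 6.49 and 11.65 [9], so

$$\kappa_{Z\gamma}\simeq1+\frac{6.49}{11.65}\tan\theta_W\,(1-\kappa_\gamma)\simeq1+0.3\,(1-\kappa_\gamma).\tag{17}$$

For $f>1$ and $NQ^2\ge2$, Eq. (16) gives $\kappa_\gamma<0.949$. There are two possibilities:

- $\kappa_\gamma^2<0.90$, to be compared with the measured signal strength $1.10\pm0.06$ [16];
- the amplitude is reversed and $\kappa_{Z\gamma}^2\gtrsim2.5$, to be compared with $1.3^{+0.6}_{-0.5}$ from ATLAS and $1.10^{+0.52}_{-0.61}$ from CMS [17].

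Both are disfavoured, so this exception is in tension with data for every $N$.

## V. Results at Large Multiplicity

Many charged scalars can reverse the diphoton amplitude [18], and Ref. [6] noted a narrow band of this kind. We now show that the reversed branch contains strong type-I transitions.

**Theorem 2.** *Let $\lambda_S=0$ and $Q\in\{1,2\}$, and let $N$ be even with $78\le NQ^2\le260$. There is an interval of masses $m_S$, with $0<f\le1$, on which $\kappa_\gamma=-1$ and the potential (2) has a type-I transition with $\phi_c/T_c>1$. At $T=0$ the origin is unstable, and $\phi=v$ is the only minimum below 8 TeV.*

**Proof.** Fix $f$ as a function of $m_S$ by $NQ^2f\mathcal A=77.9$. Then $\kappa_\gamma=-1$, $f\le1$ and $Nf\le77.9/Q^2$. The singlet vacuum part of $g$ is $G\,\psi(1-u-\delta)$, where

$$G=\frac{Nf\,m_S^4\,\ell(1-f)}{12m_t^4},\qquad\psi(t)=\frac{\ell(1-ft)}{\ell(1-f)},\qquad\delta=\frac{\Pi_S}{d}.$$

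The number $G$ depends continuously on $m_S$. It is below $0.2$ at $m_S=m_h/2$ and grows without bound. We choose masses with $7.5\le G\le7.9$.

Since $\ell(1-f)\le f^2$, we have $\omega^2\ge48\,(m_t/v)^4G/(Nf)$. This gives $\omega\ge1.055\,Q$ and hence $\delta\le0.45\,T^2/v^2$.

For $0\le t<1$, the function $\psi$ satisfies

$$\ell(1-t)\le\psi(t)\le t^2,\qquad\psi'(t)\ge\min\{2t,\,-\ln(1-t)\}.\tag{18}$$

To prove this, write $\psi=\sum_k c_kf^kt^{k+1}/\sum_k c_kf^k$, with $c_k=1/[k(k+1)]$ and $k\ge1$. The upper bound is immediate, as is the convexity of $\psi'$.

Now suppose a sequence $e_k$ changes sign at most once, from positive to negative. Then $\sum c_ke_k\ge0$ implies $\sum c_kf^ke_k\ge0$ for $f\le1$. The two lower bounds follow by taking $e_k=t^{k+1}-\ell(1-t)$ and $e_k=(k+1)t^k-\min\{2t,-\ln(1-t)\}$.

Since $F>0$ for $u>1$, we need only consider $u\le1$.

*Zero temperature.* We use (18) and $(1-u)(1-\sqrt u)\le\ell(u)\le(1-u)^2$. For $u<1$,

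$$F\le-(1-u)\left(0.105+7.944\,u-\sqrt u\right)<0 .$$

This proves the last assertion.

*At $T=35$ GeV.* Integrate $F$ from $0$ to $1-\delta$. The singlet vacuum part gives at most $G/3\le2.64$. The gauge part gives at most $0.15$, by (10). Since $I_B$ decreases, the singlet thermal part gives at most $4\pi^4Nf\tau^2/135\le0.39$.

These sum to less than $3.2$, while the integral of $a$ is at least $3.5$. The origin is therefore not the absolute minimum.

*For $T\ge150$ GeV.* The tangent to $\ell$ at $e^{-0.8}$, together with (18) and $\psi\ge0$, gives $\psi(1-s)\ge0.55-0.8\,s$ for all $s\ge0$. Since $a\le q$,

$$F\ge4.125-6(u+\delta)-q(u),\qquad6\delta\le1.326\,\tau .$$

The resulting lower bound is concave in $u$. At $T=150$ GeV it exceeds $0.04$ at $u=0$ and $0.09$ at $u=1$, and both values increase with $T$. The origin is then the only minimum.

*For $35\le T/{\rm GeV}\le150$.* Consider a stationary point with $0<\phi\le T$. Integrate by parts and use (10), $P'\le0$, $a'\ge a'(0)$ and Jensen's inequality:

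$$\frac{V(u)-V(0)}{\mathcal V}=-\int_0^u sF'(s)\,ds\ge\frac{u^2}{2}\left[G\,\psi'\!\left(1-\delta-\tfrac23u\right)+a'(0)-0.12\right].$$

Here $\delta+\frac23u\le z_T\equiv1.117\,T^2/v^2$, so (18) gives $\psi'\ge\min\{3/2,\,-\ln z_T\}$.

In the first case the bracket exceeds $11.25-9.11-0.12>0$. In the second case it is at least $-7.5\ln z_T+a'(0)-0.12$. This decreases with $T$ and exceeds $0.28$ at 150 GeV. Every such stationary point therefore lies above the origin.

It follows that the absolute minimum leaves the origin at some $T_c$ between 35 and 150 GeV, and jumps to $\phi_c>T_c$. ∎

These models have $\omega\le1.6\,Q$. The upper limit on $NQ^2$ keeps the portal $s$-wave amplitude $\sqrt N\omega/16\pi$ below $1/2$. We have checked the vacuum directly, and do not impose the condition of Ref. [6] that the $\overline{\rm MS}$ quartic be positive at the scale $m_h$.

Neglecting wave-function renormalization, the triple Higgs coupling is shifted by

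$$\Delta_{\phi\phi\phi}=\frac{G f^2/\ell(1-f)}{3\rho/2-1},$$

which lies between 78% and 166%. The wave-function factor $1-Nf\omega/192\pi^2$ [9], also omitted from (16), lowers the tree-level Higgs couplings by about $(4\text{–}7)\%/Q$.

Eq. (17) gives $\kappa_{Z\gamma}^2\simeq2.6$ on this branch, well above both measurements [17]. A bound such as $N\le6$ therefore needs information beyond the diphoton width, and the $Z\gamma$ rate supplies it.

## VI. Conclusion

Loops of unmixed scalars with non-negative portal couplings and positive squared masses cannot give a transition between two broken phases at $T\ge35$ GeV. This holds for any number of fields and any masses. For arbitrary signs and mixing, such a transition needs $\phi/T>2.5$. At large $N$ both statements survive the summation of the singlet self-coupling, if the Landau pole is far enough away.

For the multiplicities of Ref. [6], a type-II GW source above 1.5 GeV would require a singlet condensate, which Higgs decay data disfavour. Conversely, strong type-I transitions with the SM diphoton width exist for $Q=1,2$ and $78\le NQ^2\le260$, and are tested by $h\to Z\gamma$.

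These results concern the potentials (2) and (15), and share the usual limitations of resummed perturbation theory. We have not computed bounce actions or GW spectra for the large-$N$ branch.
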